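\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ca}{{2^\N}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]

\begin{document}

\title{A short proof of the Steinhaus property\\ for groups of homeomorphisms and order automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short argument for the theorem of Rosendal and Solecki that $\Homeo(\ca)$, $\Homeo(\ca)^\N$, $\Aut(\Q,<)$, $\Homeo_+(\R)$ and $\Homeo_+(S^1)$ are Steinhaus. It applies the Baire category theorem once and the pigeonhole principle twice, and gives exponent $40$ for all five groups. It uses no comeagre conjugacy classes, no diagonal construction of full sets and no almost disjoint families.
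\end{abstract}

\section{Introduction}

By a classical result of Pettis, Baire measurability is enough to make a homomorphism between Polish groups continuous. For certain large groups no regularity is needed at all. Kechris and Rosendal \cite{KR} showed this for groups with ample generics, and Rosendal and Solecki \cite{RS} reached further examples through the following notion.

\begin{defi}
A subset $W$ of a group $G$ is \emph{countably syndetic} if $G=\bigcup_{n\in\N}k_nW$ for some $k_n\in G$. A topological group is \emph{Steinhaus with exponent $k$} if $W^k$ is a neighbourhood of $1$ whenever $W=W\inv$ is countably syndetic. It is \emph{Steinhaus} if this holds for some $k$.
\end{defi}

Our purpose is to give a simpler proof of their main result \cite[Theorem 4]{RS}. Here $\Aut(\Q,<)$ has the topology of pointwise convergence on the discrete set $\Q$, homeomorphism groups have the compact-open topology, and the subscript $+$ means orientation preserving. All five groups below are Polish.

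\begin{thm}\label{main}
Each of
$$
\Homeo(\ca),\quad \Homeo(\ca)^\N,\quad \Aut(\Q,<),\quad \Homeo_+(\R),\quad \Homeo_+(S^1)
$$
is Steinhaus with exponent $40$. For the first and the last, exponent $20$ suffices.
\end{thm}

Every homomorphism from a Steinhaus group to a separable group is continuous \cite[Proposition 2]{RS}. The resulting applications to fixed points and representations are in \cite[Section 2]{RS}.

The original proof starts from the existence of comeagre conjugacy classes. Rosendal \cite{R} and Mann \cite{M1} replaced these by Anderson's commutator trick \cite{A}, and Rosendal and Suarez \cite{RSu} shortened the resulting argument for compact manifolds, the circle among them. The commutator method was extended to noncompact manifolds, including the line, by Mann \cite{M2}, and to stable Stone spaces, including $\ca$, by Bestvina, Domat and Rafi \cite{BDR}. For $\Homeo(\ca)^\N$, the only alternative to \cite{RS} that we know combines \cite{KR} with Kwiatkowska's theorem \cite{Kw} that $\Homeo(\ca)$ has ample generics. That route gives exponent $10$, but it is much longer and is not available for $\Q$, $\R$ or $S^1$.

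We keep the plan common to \cite{RS,R,M1,M2,BDR}. One finds a region such that everything supported there lies in a fixed power of $W$, factors a given element into pieces, and conjugates the pieces into that region by elements of $W^2$. We change its two substantial steps.

First, the region is traditionally found by a diagonal argument going back to Dixon, Neumann and Thomas \cite{DNT}. This produces only a \emph{full} set, on which elements of $W^2$ can be prescribed. A further argument, such as the second diagonalisation in \cite{M1,M2}, must then cancel what these elements do elsewhere. Lemma~\ref{tree} replaces all of this by one use of the pigeonhole principle and a three-term identity.

Second, for $\Q$, $\R$ and the countable power, infinitely many sets have to be moved into the region at once. For $\Q$ and $\R$ this is done in \cite{RS,M2} with an almost disjoint family, interlacing shifts and a three-way decomposition. For the power, \cite{RS} uses another diagonalisation and a five-fold factorisation. We instead choose a contraction $t_i$ for each set and compare two of the elements $\prod_i t_i^{\lfloor ri\rfloor}$, $r\in\R$ (Claim~\ref{powers}). This works in all the spaces alike, so a single statement, Proposition~\ref{key}, serves all five groups. For $\ca$ and $S^1$ only the first change is needed.

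We have not found these two devices in the literature, but they have clear ancestors. Pigeonholing over the branches of a binary tree is used in \cite{HHLS,KR}, and the pairs of index sets in Lemma~\ref{tree} form the familiar example of a Luzin gap (compare \cite{To}). The idea of obtaining conjugators by pigeonhole and treating finitely many exceptions by density is from \cite{RS}. The factorisations are standard, the one for ordered sets being essentially due to Truss \cite{Tr}. We prove all that we use of these.

Since the diagonal arguments are gone, the same proof also applies to subgroups of small index. It gives the following result, due to Truss \cite{Tr} for $\ca$ and $\Q$ and to Rosendal and Solecki \cite{RS} for $\R$ and $S^1$.

\begin{cor}\label{small}
In each of the five groups, every subgroup of index $<2^{\aleph_0}$ is open.
\end{cor}

\section{Countably syndetic sets}

From now on $G$ is one of the five groups and $W\subseteq G$ is symmetric with $G=\bigcup_nk_nW$. Taking inverses, $G=\bigcup_nWk_n\inv$. Call the least $n$ with $g\in Wk_n\inv$ the \emph{colour} of $g$. Then
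\begin{equation}\label{colour}
gh\inv\in W^2\quad\text{whenever $g$ and $h$ have the same colour.}
\end{equation}
By the Baire category theorem $\ov W$ contains a non-empty open set $O$. As $OO\inv\subseteq\ov{W^2}$,
\begin{equation}\label{baire}
\ov{W^2}\ \text{ is a neighbourhood of }1.
\end{equation}
We write $[a,b]=aba\inv b\inv$. Direct products are always unrestricted.

\begin{lemma}\label{tree}
Suppose $G$ contains a direct product $\prod_{n\in\N}H_n$ as a subgroup. Then there is an $n$ such that $[a,b]\in W^6$ for all $a,b\in H_n$.
\end{lemma}

\begin{proof}
Suppose not. Reindex the factors by the finite binary strings $\sigma$, and choose $a_\sigma,b_\sigma\in H_\sigma$ with $[a_\sigma,b_\sigma]\notin W^6$. For $x\in\ca$ put
$$
a_x=\prod_{\sigma0\subset x}a_\sigma,\qquad b_x=\prod_{\sigma1\subset x}b_\sigma,
$$
where $\subset$ means ``is an initial segment of''. No string occurs in both products, so $a_x$ and $b_x$ commute.

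There are distinct $x,y\in\ca$ for which the triples $(a_x,b_x,a_xb_x)$ and $(a_y,b_y,a_yb_y)$ are coloured alike. Let $\sigma$ be the longest common initial segment of $x$ and $y$, say with $\sigma0\subset x$ and $\sigma1\subset y$. It is the only string occurring in both $a_x$ and $b_y$. Hence
$$
[a_\sigma,b_\sigma]=[a_x,b_y]=a_xa_y\inv\cdot(a_yb_y)(a_xb_x)\inv\cdot b_xb_y\inv,
$$
where the second equality uses $a_xb_x=b_xa_x$. By \eqref{colour} this element lies in $W^6$, a contradiction.
\end{proof}

Let $\Omega$ be the space on which $G$ acts: $\ca$, $\N\times\ca$, $\Q$, $\R$ or $S^1$. In the first two cases, a \emph{cell} is a non-empty clopen subset of $\ca$, respectively of one of the copies $\{n\}\times\ca$. In the other three, it is a non-empty open interval or arc $]a,b[$ with distinct endpoints $a,b\in\Omega$. For cells $I,J$, write $I\Subset J$ if $\ov I\subsetneq J$. For $A\subseteq\Omega$ and a cell $J$, let
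$$
G(A)=\{g\in G\mid g(x)=x\text{ for all }x\notin A\},\qquad G_c(J)=\bigcup_{I\Subset J}G(I).
$$
If the cells $J_i$ are disjoint and $g_i\in G(J_i)$, then $\prod_ig_i$ is the permutation of $\Omega$ equal to $g_i$ on $J_i$ and to the identity elsewhere. These permutations form the group $\prod_iG(J_i)$. When the cells are intervals, this group preserves the linear or cyclic order and so is always contained in $G$.

\begin{lemma}\label{cells}
Let $I\Subset J$ be cells.
\begin{enumerate}
\item[(a)] There are disjoint cells $B^n\subseteq J$, $n\in\N$, with $\prod_nG(B^n)\subseteq G(J)$.
\item[(b)] (Anderson) Every $f\in G(I)$ is a commutator of two elements of $G(J)$.
\item[(c)] For every cell $C\subseteq J$ there is $t\in G(J)$ with $t^e[\,\ov I\,]\subseteq C$ for all $e\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ is an interval, identify it as an ordered set with $\Q$ or $\R$ so that $I$ becomes $]0,1[$, and let $s\in G(J)$ be translation by $1$. If $J$ is a Cantor set, so is $J\setminus I$. We can then identify $J$ with the one-point compactification of $\Z\times I$ so that $I$ becomes $\{0\}\times I$, and let $s\in G(J)$ be given by $s(n,x)=(n+1,x)$. In both cases the cells $B^n=s^n[I]$ satisfy (a). In particular $a=\prod_{n\geq0}s^nfs^{-n}$ lies in $G(J)$. Since $a=f\cdot sas\inv$, we get $f=[a,s]$, which is (b).

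For (c), take a cell $C'\Subset C$ small enough that $\ov I\cup C'$ lies in a cell $K\Subset J$. There is $t\in G(J)$ with $t[K]=C'$. Indeed, for intervals a piecewise affine map will do, and otherwise $K$, $C'$, $J\setminus K$ and $J\setminus C'$ are all Cantor sets. As $C'\subseteq K$, we have $t^e[K]\subseteq C'$ for all $e\geq1$.
\end{proof}

\begin{prop}\label{key}
Let $J_0,J_1,\ldots$ be a finite or infinite sequence of disjoint cells such that $\prod_iG(J_i)\subseteq\ov{W^2}$. Then $\prod_iG_c(J_i)\subseteq W^{20}$. If the sequence is finite, then $\prod_iG_c(J_i)\subseteq W^{10}$.
\end{prop}

\begin{proof}
The hypothesis includes that $\prod_iG(J_i)$ is a subgroup of $G$.

\begin{claim}\label{region}
There are cells $C_i\subseteq J_i$ with $\prod_iG(C_i)\subseteq W^6$.
\end{claim}

\noindent Proof of Claim~\ref{region}. Choose cells $B_i^n\subseteq J_i$ by Lemma~\ref{cells}(a) and put $H_n=\prod_iG(B_i^n)$. Then $\prod_nH_n\subseteq\prod_iG(J_i)\subseteq G$. Take $n$ as in Lemma~\ref{tree} and any cells $C_i\Subset B_i^n$. By Lemma~\ref{cells}(b), applied in each coordinate, every element of $\prod_iG(C_i)$ is a commutator in $H_n$. This proves the claim.

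\smallskip

Now let $f=\prod_if_i$, where $f_i\in G(I_i)$ and $I_i\Subset J_i$. By Lemma~\ref{cells}(c), choose $t_i\in G(J_i)$ all of whose positive powers map $\ov{I_i}$ into $C_i$.

\begin{claim}\label{powers}
There are $w\in W^2$ and $m\in\N$ such that $w[I_i]\subseteq C_i$ for all $i\geq m$.
\end{claim}

\noindent Proof of Claim~\ref{powers}. For $r\in\R$ let $g_r=\prod_it_i^{\lfloor ri\rfloor}$. There are $r>r'$ such that $g_r$ and $g_{r'}$ have the same colour, and then
$$
w=g_rg_{r'}\inv=\prod_it_i^{\lfloor ri\rfloor-\lfloor r'i\rfloor}\in W^2.
$$
The exponent of $t_i$ is positive once $i\geq1/(r-r')$. This proves the claim.

\smallskip

The set of $u\in G$ with $u[\,\ov{I_i}\,]\subseteq C_i$ for all $i<m$ is open and contains $\prod_it_i\in\ov{W^2}$. So it contains some $u\in W^2$. Write $f=f'f''$ with $f'=\prod_{i<m}f_i$ and $f''=\prod_{i\geq m}f_i$. Both $uf'u\inv$ and $wf''w\inv$ belong to $\prod_iG(C_i)\subseteq W^6$. Hence $f',f''\in W^{10}$ and $f\in W^{20}$. If the sequence is finite, take $m$ to be its length, so that $f=f'\in W^{10}$.
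\end{proof}

It remains to write each element near $1$ as a product of two elements covered by Proposition~\ref{key}. The cells may depend on the element.

\section{$\Homeo(\ca)$ and $\Homeo(\ca)^\N$}

\begin{thm}\label{cantor}
$\Homeo(\ca)$ and $\Homeo(\ca)^\N$ are Steinhaus with exponents $20$ and $40$, respectively.
\end{thm}

\begin{proof}
We first check that $G(J)=G_c(J)G_c(J)$ for every cell $J$. Given $1\neq g\in G(J)$, choose a cell $A$ around a point moved by $g$, so small that $A\cap g[A]=\emptyset$ and $A\cup g[A]\subsetneq J$. Let $h$ be $g$ on $A$, $g\inv$ on $g[A]$, and the identity elsewhere. Then $h\in G(A\cup g[A])$ and $h\inv g\in G(J\setminus A)$, as required.

By \eqref{baire}, $\ov{W^2}$ contains a basic open subgroup $U=\prod_iG(J_i)$, where the cells $J_i$ partition $\Omega$. Thus $U=\big(\prod_iG_c(J_i)\big)^2\subseteq W^{40}$ by Proposition~\ref{key}. For $\Omega=\ca$ the partition is finite, and $U\subseteq W^{20}$.
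\end{proof}

\section{$\Aut(\Q,<)$}

The following variant of Truss' factorisation (see \cite{Tr} and \cite[Lemma 16]{RS}) serves the three remaining groups. Let $L$ be an open interval of $\Q$ or $\R$, possibly unbounded. A \emph{grid} in $L$ is a strictly increasing sequence $(x_n)_{n\in\Z}$ of points of $L$ that is unbounded in $L$ in both directions. A grid in $L=S^1$ is a family $(x_n)_{n\in\Z/2N\Z}$, $N\geq2$, of distinct points in cyclic order. The cells of a grid are $J_n=\;]x_{n-1},x_{n+1}[$. Those of even index are disjoint, as are those of odd index. The grid is \emph{adapted} to $g\in G(L)$ if
\begin{equation}\label{adapted}
g(x_n)\in J_n\quad\text{for all even }n.
\end{equation}

\begin{lemma}\label{grid}
Let $g\in G(L)$.
\begin{enumerate}
\item[(a)] If a grid in $L$ is adapted to $g$, then
$g\in\prod_{n\text{ even}}G_c(J_n)\cdot\prod_{n\text{ odd}}G_c(J_n)$.
\item[(b)] Let $L$ be an interval of $\Q$ or $\R$, and let $p\leq q$ be odd. Any points $x_p<\dots<x_q$ of $L$ satisfying \eqref{adapted} for $p<n<q$ extend to a grid in $L$ adapted to $g$.
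\end{enumerate}
\end{lemma}

\begin{proof}
(a) For even $n$, choose a closed interval $K_n$ with $x_n$ in its interior and endpoints in $\Omega$, and a cell $I_n\Subset J_n$, such that $K_n\cup g[K_n]\subseteq I_n$. Extend $g|_{K_n}$ to $h_n\in G(I_n)$, affinely on the two remaining pieces of $I_n$, and put $h=\prod_{n\text{ even}}h_n$. Then $h\inv g$ is the identity outside $L$ and near each $x_n$ with $n$ even. These points cut $L$ into the cells of odd index, so $h\inv g\in\prod_{n\text{ odd}}G_c(J_n)$.

(b) Take $x_{q+1}\in L$ above $x_q$ and $g\inv(x_q)$, and then $x_{q+2}\in L$ above $x_{q+1}$ and $g(x_{q+1})$. This gives $g(x_{q+1})\in J_{q+1}$. Continue in this way, and symmetrically to the left, taking the points far enough out to exhaust $L$.
\end{proof}

\begin{thm}\label{rationals}
$\Aut(\Q,<)$ is Steinhaus with exponent $40$.
\end{thm}

\begin{proof}
By \eqref{baire}, $\ov{W^2}$ contains the open subgroup $U=G(\Q\setminus F)$ for some finite set $F$. Let $g\in U$. It preserves each of the intervals into which $F$ cuts $\Q$. In each of them, Lemma~\ref{grid}(b), started from a single point, gives a grid adapted to the restriction of $g$. Collect the even cells of all these grids in a family $\mathcal E$ and the odd cells in a family $\mathcal O$. By Lemma~\ref{grid}(a),
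$$
g\in\prod_{J\in\mathcal E}G_c(J)\cdot\prod_{J\in\mathcal O}G_c(J).
$$
Each family consists of disjoint cells missing $F$, so Proposition~\ref{key} applies to both. Hence $U\subseteq W^{40}$.
\end{proof}

\section{$\Homeo_+(\R)$ and $\Homeo_+(S^1)$}

\begin{thm}\label{line}
$\Homeo_+(\R)$ and $\Homeo_+(S^1)$ are Steinhaus with exponents $40$ and $20$, respectively.
\end{thm}

\begin{proof}
For the line, \eqref{baire} gives $R,\eps>0$ such that $\ov{W^2}$ contains every element of $G$ moving each point of $[-R,R]$ by less than $\eps$. Put $x_n=n\eps/2$ for $|n|\leq N$, where $N$ is odd and so large that $x_{N-1}>R$. The set
$$
U=\{g\in G\mid x_{n-1}<g(x_n)<x_{n+1}\text{ for all even $n$ with }|n|<N\}
$$
is an open neighbourhood of $1$. Given $g\in U$, extend these points by Lemma~\ref{grid}(b) to a grid in $\R$ adapted to $g$. Every cell $J_n$ meeting $[-R,R]$ has length $\eps$, so both $\prod_{n\text{ even}}G(J_n)$ and $\prod_{n\text{ odd}}G(J_n)$ lie in $\ov{W^2}$. By Lemma~\ref{grid}(a) and Proposition~\ref{key}, $g\in W^{40}$.

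For $S^1=\R/\Z$, choose $N\geq2$ such that $\ov{W^2}$ contains every element of $G$ moving each point by less than $1/N$, and take the grid $x_n=n/(2N)$. The elements to which it is adapted form an open neighbourhood $U$ of $1$. The grid has finitely many cells, each of length $1/N$, so Lemma~\ref{grid}(a) and Proposition~\ref{key} give $U\subseteq W^{20}$.
\end{proof}

Theorems \ref{cantor}, \ref{rationals} and \ref{line} together are Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{small}]
The proof of Theorem~\ref{main} used only that $W$ is symmetric, that \eqref{colour} holds for a colouring with fewer than $2^{\aleph_0}$ colours, and \eqref{baire}. If $W$ is a subgroup of index $<2^{\aleph_0}$, colouring by right cosets gives \eqref{colour}. The coset space of a closed subgroup of a Polish group is Polish \cite[Section 2.2]{G}. So $G/\ov W$, having fewer than $2^{\aleph_0}$ points, is countable. By the Baire category theorem $\ov W$ is open, which is \eqref{baire}. Hence $W=W^{40}$ is a neighbourhood of $1$, and therefore open.
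\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

\bibitem{BDR} M. Bestvina, G. Domat and K. Rafi, \emph{Classification of stable surfaces with respect to automatic continuity}, arXiv:2411.12927.

\bibitem{DNT} J. D. Dixon, P. M. Neumann and S. Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. 18 (1986), 580--586.

\bibitem{G} S. Gao, \emph{Invariant descriptive set theory}, CRC Press, 2008.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. 48 (1993), 204--218.

\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007), 302--350.

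\bibitem{Kw} A. Kwiatkowska, \emph{The group of homeomorphisms of the Cantor set has ample generics}, Bull. London Math. Soc. 44 (2012), 1132--1146.

\bibitem{M1} K. Mann, \emph{Automatic continuity for homeomorphism groups and applications}, with an appendix by F. Le Roux and K. Mann, Geom. Topol. 20 (2016), 3033--3056.

\bibitem{M2} K. Mann, \emph{Automatic continuity for homeomorphism groups of noncompact manifolds}, arXiv:2003.01173.

\bibitem{R} C. Rosendal, \emph{Automatic continuity in homeomorphism groups of compact 2-manifolds}, Israel J. Math. 166 (2008), 349--367.

\bibitem{RS} C. Rosendal and S. Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. 162 (2007), 349--371; arXiv:math/0604575.

\bibitem{RSu} C. Rosendal and L. C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\bibitem{To} S. Todorcevic, \emph{Analytic gaps}, Fund. Math. 150 (1996), 55--66.

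\bibitem{Tr} J. K. Truss, \emph{Infinite permutation groups II. Subgroups of small index}, J. Algebra 120 (1989), 494--515.

\end{thebibliography}

\end{document}
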